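\documentclass[aps,prd,twocolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Probing Braided Dark Energy with Black Hole Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Black hole binaries were proposed as local probes of dark energy, because accretion changes their masses and hence their orbits. For a perfect fluid the effect is of second order in the Hubble rate $H$ and is far too small to observe. We show that it is of first order in $H$ when dark energy has kinetic braiding. We treat the general Lagrangian $K(\phi,X)-G(\phi,X)\Box\phi$, whose braiding is measured by the cosmological parameter $\alpha_B$.

The transonic inflow is ghost-free for $\alpha_B<0$. A black hole then grows at the rate $\dot m/m=-\frac32\alpha_BH$, which depends on no other property of $K$ and $G$ and has no correction at second order in the spin. We derive the equations of motion of a binary in this nonlinear flow, including its drag, stresses and gravity. At leading post-Newtonian order, two black holes keep their eccentricity while their semi-major axis obeys $\dot R/R=\frac92\alpha_BH$, for any mass ratio. For $\alpha_B=-0.01$ the drift is $10^{13}$--$10^{20}$ times the perfect fluid one, and it exceeds the gravitational wave decay of a pair of $10^8M_\odot$ holes beyond $0.13$ pc. It changes the period of a pulsar--black hole binary by two parts in $10^{12}$ per year, a precision already reached in pulsar timing.
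\end{abstract}

\maketitle

\section{Introduction}

Is dark energy a cosmological constant, or a field that evolves? Surveys approach this question through the equation of state $w(z)$ and the growth of structure. A measurement on a single compact system would have entirely different systematic errors. Mersini-Houghton and Kelleher \cite{MK} proposed one: black holes accrete dark energy \cite{jacobson,BDE}, so the orbit of a binary should drift at a rate that reveals $1+w$.

Their equation for the separation contained a large term, which comes from counting accreted rest mass as orbital energy. Enander and M\"ortsell \cite{EM} showed that the orbit changes only as fast as the masses do, at a fractional rate of order $(1+w)H^2m$. Since $Hm\sim10^{-15}$ for $m=10^8M_\odot$, they concluded that the measurement is impossible. Later studies of binaries kept the perfect fluid law $\dot m\propto m^2$ \cite{later}, or added the scalar charge that a canonical field induces on a black hole \cite{HB,WDG}.

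Dark energy need not be a perfect fluid. The general scalar theory with second order equations and an unmodified Einstein--Hilbert term also has kinetic braiding \cite{KGB}, whose strength is denoted $\alpha_B$ \cite{BS}. For its simplest member, the cubic Galileon, much is known about single bodies. Babichev found the transonic accretion flow \cite{babichev}, and its stability was studied in \cite{BM}. The cosmological field induces a scalar charge on stars \cite{BEF} and on black holes \cite{BEST}. Reference~\cite{BEST} noted that the accretion rate can be of order $H$, and Ref.~\cite{SN} constructed stable accreting solutions. For binaries, attention has gone to scalar radiation \cite{dRTW,BHK,BEST}. Separately, binaries of ``cosmologically coupled'' black holes have been evolved by postulating a power law growth of the masses and a conserved orbital angular momentum \cite{croker,ghodla}.

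The motion of two accreting holes in a braided field has not, to our knowledge, been derived. It does not follow from the one-body rate. The two flows cannot be superposed, and their stresses and gravity exert forces as large as the accretion drag. These forces could torque the binary at the same order as the effect we seek. In this paper we show that they do not. For the whole class of braided theories, the semi-major axis $R$, period $P$ and eccentricity $e$ of a black hole binary drift according to
\begin{equation}
\frac{\dot R}{R}=\frac92\alpha_BH,\qquad
\frac{\dot P}{P}=\frac{15}{2}\alpha_BH,\qquad \dot e=0 .
\label{intro}
\end{equation}
This is the leading term of a matched asymptotic expansion, in the usual sense of post-Newtonian theory. It holds for $\alpha_B<0$. We do not determine the accretion rate for the opposite sign.

Section~II derives the accretion law and the field of a binary. Section~III derives the equations of motion, solves for the orbit, and applies the result to particular systems.

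\section{Black Hole Binaries in Braided Dark Energy}

We set Newton's constant and $c$ to one, use the signature $(-+++)$, and write $\phi_\mu=\nabla_\mu\phi$ and $X=-\phi_\mu\phi^\mu/2$. A perfect fluid of density $\rho$ changes the mass of a black hole at the rate \cite{BDE}
\begin{equation}
\dot m=4\pi A\,m^2(1+w)\rho ,
\label{fluid}
\end{equation}
with $A=4$ for a canonical scalar. We consider instead \cite{KGB}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi}+K(\phi,X)-G(\phi,X)\Box\phi\right],
\end{equation}
together with minimally coupled matter. On the cosmological solution $\bar\phi(t)$, let $q=\dot{\bar\phi}$ and $X_0=q^2/2$, and define
\begin{equation}
\kappa=-12\pi q^3G_X=-\frac32\alpha_BH,\qquad
n=1+\frac{X_0G_{XX}}{G_X}.
\label{kappa}
\end{equation}
Here $\alpha_B$ has the convention of Ref.~\cite{BS}. That reference gives the product of the kinetic coefficient $D$ and the squared sound speed of cosmological perturbations. In our notation it is $Dc_s^2H^2=\frac23\kappa\lambda$, where
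\begin{equation}
\kappa\lambda=12\pi(1+w)\rho-\dot\kappa-H\kappa-\tfrac13\kappa^2 ,
\label{lambda}
\end{equation}
and $\rho$ and $w$ refer to the full stress tensor of $\phi$.

We make three assumptions.

(i) The model contains only the cosmological scale. That is, $K=O(H^2)$ and $qG=O(H)$, the operator $X\partial_X$ preserves the order of a term, and $q\partial_\phi$ multiplies it by $O(H)$. The background varies on the Hubble time.

(ii) The cosmological solution is linearly stable.

(iii) $G_X$ has no zeros, $\kappa>0$ and $n>0$.

We will see that the two inequalities in (iii) are the conditions for a stable inflow. Together with (ii) they give $\lambda>0$.

A simple example is quintessence with a small cubic term, $K=X-V(\phi)$ and $G=gX$, with $0<\xi\equiv-gqH\ll1$. Here $n=1$ and $\lambda=H/\xi-4H-2\dot q/q-\kappa/3>0$. The expansion history is that of quintessence up to $O(\xi)$, and $\alpha_B\simeq-3\xi(1+w)\Omega_{\rm de}$. Thus $\xi=0.05$ and $(1+w)\Omega_{\rm de}=0.07$ give $\alpha_B\simeq-0.01$.

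Where the second derivatives of $\phi/q$ are much larger than $H^2/\kappa$, the terms containing $G_X$ dominate and the explicit dependence on $\phi$ can be frozen. The field equation is then $\nabla_\mu J^\mu=0$, and \cite{KGB}
\begin{align}
J^\mu&=G_X\left(\phi^\mu\Box\phi+X^\mu\right),\label{J}\\
T_{\mu\nu}&=-G_X\left(\phi_\mu\phi_\nu\Box\phi+2X_{(\mu}\phi_{\nu)}-g_{\mu\nu}X^\alpha\phi_\alpha\right),\label{T}
\end{align}
where $X_\mu=\nabla_\mu X$.

\subsection{A Single Black Hole}

Near a black hole the terms just dropped are of relative order $H^2m/\kappa$, and the backreaction of the flow is of order $\kappa m$. We may therefore use the Schwarzschild metric, with $f=1-2m/r$. A steady spherical flow has $\phi=qt+\int p(r)\,dr/f$, so that
\begin{equation}
\phi^r=p,\qquad \Box\phi=p'+\frac{2p}{r},\qquad p^2=q^2-2Xf .
\end{equation}
The derivative of the last relation is $pp'+fX'=-Xf'$. Hence
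\begin{equation}
J^r=G_X\left(\frac{2p^2}{r}-\frac{2mX}{r^2}\right).
\label{Jr}
\end{equation}
Equation~(\ref{T}) gives $T^r{}_t=-qJ^r$, so
\begin{align}
\dot m&=-4\pi q\,r^2J^r=-8\pi q\,C(r,X),\nonumber\\
C&=G_X(X)\left[2r(X_0-X)+3mX\right].
\label{C}
\end{align}
The field equation says that $C$ is constant, or $\partial_rC+X'\partial_XC=0$.

As in every Bondi problem, the physical inflow ($p/q>0$) is the one that passes smoothly through a sonic point. There the coefficient $\partial_XC$ of the highest derivative vanishes. Smoothness then requires $\partial_rC=2G_X(X_0-X)=0$, so $X=X_0$ at that point. This fixes $C=3mX_0G_X(X_0)$, and
\begin{equation}
\dot m=\kappa m=-\frac32\alpha_BH\,m .
\label{mdot}
\end{equation}

The flow with this value of $C$ is $X\equiv X_0$, or
\begin{equation}
p=q\beta,\qquad \beta=\sqrt{2m/r}.
\label{PG}
\end{equation}
So $\phi/q$ is the Painlev\'e--Gullstrand time, which is regular on the future horizon. On this flow $\partial_XC=G_X(3nm-2r)$, and the sonic radius is $r_s=3nm/2$. The rest of the level set of $C$ is a graph $r(X)$ that tends to $r_s$ as $X\to X_0$. It cannot approach $X_0$ at large $r$, so the flow (\ref{PG}) is unique. For $G\propto X$ it is the solution of Ref.~\cite{babichev}. We see that it solves every theory in the class, and that the theory enters the rate only through $\alpha_B$.

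To examine stability, expand the field equation in vacuum:
\begin{multline}
-\nabla_\mu J^\mu=-G_X\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]\\
-G_{XX}\left[\phi^\mu X_\mu\Box\phi+X^\mu X_\mu\right].
\end{multline}
The overall sign is the one that gives $+\Box\phi$ for a canonical field. The linearized equation is self-adjoint and annihilates constants, so it has the form $\nabla_\mu(Z^{\mu\nu}\nabla_\nu\delta\phi)=0$. On a background with constant $X$, its principal part is
\begin{equation}
Z^{\mu\nu}=-2G_X(g^{\mu\nu}\Box\phi-\phi^{\mu\nu})+G_{XX}\phi^\mu\phi^\nu\Box\phi .
\end{equation}
For the flow (\ref{PG}), $u_\mu=-\phi_\mu/q$ is the velocity of radial free fall. Its gradient has the radial eigenvalue $\beta/2r$ and two tangential eigenvalues $-\beta/r$. Therefore
\begin{equation}
Z^{\mu\nu}=\frac{\kappa\beta}{4\pi q^2r}\left[-n\,u^\mu u^\nu+\tfrac43\hat r^\mu\hat r^\nu+\tfrac13\gamma^{\mu\nu}\right],
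\label{Z}
\end{equation}
where $\hat r^\mu$ is the unit radial vector orthogonal to $u^\mu$, and $\gamma^{\mu\nu}$ is the inverse metric of the spheres of constant $r$.

The perturbations are hyperbolic and ghost-free precisely when $n>0$ and $\kappa>0$. Their energy on a Painlev\'e--Gullstrand slice is
\begin{multline}
E=\int_{r>r_s}\frac{\kappa\beta\,d^3x}{8\pi q^2r}\Big[n\,\delta\dot\phi^2+\tfrac43\Big(1-\frac{r_s}{r}\Big)\delta\phi'^2\\
+\tfrac13|\nabla_\perp\delta\phi|^2\Big].
\end{multline}
It is positive, and its flux at $r_s$ points inward and is proportional to $n\beta\,\delta\dot\phi^2$. Hence it cannot grow unless waves arrive from outside. This is the energy method of Ref.~\cite{BM}.

Slow rotation does not change the rate. Let $s=\chi m$ be the Kerr parameter, and put $\Sigma=r^2+s^2\cos^2\vartheta$ and $Y^2=2mr(r^2+s^2)$. The field
\begin{equation}
\phi_D=q\left[t+\int\frac{Y\,dr}{r^2-2mr+s^2}\right],
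\end{equation}
which is proportional to Doran's time \cite{doran}, has $X=X_0$, $\phi^r=qY/\Sigma$ and $\Box\phi=qY'/\Sigma$. Its current is
\begin{equation}
\Sigma J^r=q^2G_X\,m\,\frac{3r^2+s^2}{\Sigma}.
\end{equation}
The angular average of $1/\Sigma$ is $r^{-2}[1-s^2/3r^2+O(s^4)]$. So the flux of $\phi_D$ through any sphere is the Schwarzschild flux, up to $O(s^4)$.

The stationary axisymmetric field equation is even in $s$, so its slowly rotating solution is $\phi_D+s^2\phi_2+O(s^4)$. Only the monopole of $\phi_2$ contributes to the flux at order $s^2$. Its contribution is proportional to $\partial_XC\,\delta X$, which vanishes at $r_s$. Evaluating the conserved flux there gives
\begin{equation}
\dot m=\kappa m\left[1+O(\chi^4)\right].
\label{spin}
\end{equation}

\subsection{The Field of a Binary}

Away from compact bodies, write $\phi=\bar\phi+q\psi$ and let $\Phi$ be the Newtonian potential. Well inside the sound horizon, the quasi-static equations of the theory \cite{KKY} read, in physical coordinates,
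\begin{align}
\nabla^2\Phi&=4\pi\,\delta\rho+\frac{\kappa}{3}\nabla^2\psi,\label{poisson}\\
\lambda\nabla^2\psi+2\sigma_2[\psi]&=4\pi\,\delta\rho ,\label{qs}
\end{align}
where $2\sigma_2[\psi]=(\nabla^2\psi)^2-\psi_{ij}\psi_{ij}$ and $\delta\rho$ is the matter overdensity. A compact body acts as a point source of mass $m$ in Eq.~(\ref{poisson}), and of some charge $Q$ in Eq.~(\ref{qs}).

For one body Eq.~(\ref{qs}) integrates to $\lambda r^2\psi'+2r\psi'^2=Q$. The solution $\Psi_Q$ that vanishes at infinity has
\begin{equation}
\Psi_Q'=\frac{\lambda r}{4}\left[\sqrt{1+\frac{r_V^3}{r^3}}-1\right],\qquad r_V^3=\frac{8Q}{\lambda^2}.
\end{equation}
Inside the Vainshtein radius $r_V$ this becomes $\Psi_Q'=\sqrt{Q/2r}$. It is an inflow because $\lambda>0$. Matching to Eqs.~(\ref{Jr}) and (\ref{C}) at $r\gg m$ gives
\begin{equation}
Q=m+\frac{3\dot m}{\kappa}.
\end{equation}
A star does not absorb the field, so it has $Q=m$. A black hole has $Q=4m$. For the cubic Galileon, these induced charges were studied in Refs.~\cite{BEF,BEST}.

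The offset $\Psi_Q(0)$ is of order $\sqrt{Qr_V}$ and changes on the Hubble time. For $\lambda\gtrsim H$, the value of $\dot\phi$ near the hole therefore differs from $q$ by a fraction of at most $O[(Hm)^{2/3}]$. This justifies our use of the cosmological $q$ in Eq.~(\ref{mdot}), in agreement with Ref.~\cite{BEST}.

Now take two bodies $A=1,2$ at positions $\bm z_A$, with total mass $M$ and reduced mass $\mu$. Write $\dot m_A=\kappa_Am_A$, so that $\kappa_A=\kappa$ for a hole and $\kappa_A=0$ for a star. Let $\omega=(M/R^3)^{1/2}$. We expand, at fixed $e<1$, in the typical velocity $v$ of the bodies relative to the distant flow and in
\begin{equation}
\epsilon=\frac{H^2}{\kappa\omega}\ll1 .
\end{equation}
This condition places the binary well inside its Vainshtein radius. It also makes $\kappa/\omega$ and $H/\omega$ small.

We will need only one property of the two-body field, that it is fixed uniquely by the instantaneous positions. To show this, put $y=\psi+\lambda|\bm x|^2/8$. Equation~(\ref{qs}) becomes the 2-Hessian equation
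\begin{equation}
\sigma_2[y]=\frac{3\lambda^2}{16}+2\pi\sum_AQ_A\,\delta(\bm x-\bm z_A).
\label{hess}
\end{equation}
The physical branch is the one on which $y$ is 2-convex, meaning $\nabla^2y\ge0$ and $\sigma_2[y]\ge0$. This is the elliptic branch that contains the cosmological solution.

We use the following results of Trudinger and Wang \cite{TW}, specialized to three dimensions. Bounded families of 2-convex functions are locally equicontinuous. For such functions $\sigma_2[y]$ is a measure, and it is weakly continuous under locally uniform limits. In a ball, the Dirichlet problem has a unique continuous 2-convex solution for every finite non-negative source and all continuous boundary data. The solution decreases when the source is increased or the boundary data are lowered.

Uniqueness follows at once. Two solutions with $\psi\to0$ at infinity differ by an arbitrarily small amount on a large sphere, and by comparison they differ by no more inside it.

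For existence, consider
\begin{equation}
\underline y=\frac{\lambda|\bm x|^2}{8}+\frac12\sum_A\Psi_{4Q_A}(|\bm x-\bm z_A|).
\end{equation}
It is the mean of two one-body solutions, and it carries the charges $Q_A$ because $\sigma_2$ is quadratic. It is a subsolution of Eq.~(\ref{hess}) because $\sqrt{\sigma_2}$ is concave on the 2-convex cone. The function $\lambda|\bm x|^2/8\ge\underline y$ is a supersolution. The solutions in balls with boundary data $\underline y$ lie between these two functions and increase with the radius of the ball. They therefore converge locally uniformly to a solution with $\psi\to0$. It is smooth away from the bodies by the interior regularity theorem for $\sigma_2={\rm const}$ in three dimensions \cite{WY}.

Equation~(\ref{qs}) is invariant under translations and rotations. Uniqueness then implies that \emph{$\psi$ is symmetric about the line joining the bodies and does not depend on their velocities}. The same is true of $\Phi=-\sum_Am_A/|\bm x-\bm z_A|+\kappa\psi/3$.

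It remains to estimate what this description omits. By Eq.~(\ref{Z}), a perturbation of multipole order $\ell$ on the profile $\sqrt{2Qr}$ obeys, in the weak field region,
\begin{equation}
\frac{4}{\sqrt r}\left(\sqrt r\,\delta\psi'\right)'-\frac{\ell(\ell+1)}{r^2}\delta\psi=3n\,\delta\ddot\psi .
\label{modes}
\end{equation}
Its static solutions are $r^{(\ell+1)/2}$ and $r^{-\ell/2}$. Its oscillating solutions are $r^{1/4}$ times Bessel functions of order $(2\ell+1)/4$.

First apply this near a hole. The companion and the orbital motion add a constant and growing modes with $\ell\ge1$. At the sonic radius the latter have relative size at most $v^\ell$. They are not spherical, so they alter the flux only at second order. The local value of $\dot\phi$ changes by a fraction $O(v^2)$. Hence Eq.~(\ref{mdot}) holds for each hole up to $O(v^2)$.

Next apply it outside the binary, with no incoming scalar waves. The outgoing wave condition adds to each oscillating multipole a growing piece of relative size $(\omega r)^{\ell+1/2}$. The total charge does not oscillate at leading order, so only $\ell\ge1$ contributes. Radiation reaction thus corrects the field at the orbit by at most $O(v^{3/2})$. Retardation corrects it by $O(v^2)$.

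\section{Information on Braiding from Black Hole Binaries}

We obtain the equations of motion from surface integrals \cite{EIH}, a method applied to screened scalars in Ref.~\cite{HNS}. It needs no assumption about how much momentum a hole absorbs.

Near the binary, $\psi\sim vR$ and $\partial_t\sim v/R$. We have $X=X_0(1+2h)$, where
\begin{equation}
h=\dot\psi+U,\qquad U=-\tfrac12\psi_k\psi_k-\Phi .
\end{equation}
Put $b=\kappa/12\pi$. To leading order in $v$ and $\epsilon$, Eq.~(\ref{T}) gives
\begin{align}
T^{00}&=b\,\nabla^2\psi,\nonumber\\
T^{0i}&=-b\left[\psi_i\nabla^2\psi+h_i\right],\label{Tweak}\\
T^{ij}&=b\left[\psi_i\psi_j\nabla^2\psi+2h_{(i}\psi_{j)}+\delta_{ij}(\dot h-h_k\psi_k)\right].\nonumber
\end{align}
The terms containing $\dot\psi$ are as large as the others. They depend on the velocities, and could in principle produce a torque. The key step is that they can all be collected into one tensor,
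\begin{equation}
W_{ij}=\psi_i\psi_j+\delta_{ij}\left(h-\tfrac12\psi_k\psi_k\right).
\end{equation}
Direct differentiation shows that
\begin{equation}
T^{0i}=-b\,\partial_jW_{ij},\qquad T^{ij}=b\,\dot W_{ij}+N_{ij},
\label{split}
\end{equation}
where
\begin{equation}
N_{ij}=b\left[\psi_i\psi_j\nabla^2\psi+2U_{(i}\psi_{j)}-\delta_{ij}U_k\psi_k\right]
\end{equation}
contains no time derivative.

Let $t_{ij}=(\Phi_i\Phi_j-\frac12\delta_{ij}\Phi_k\Phi_k)/4\pi$ be the gravitational stress. Outside the bodies,
\begin{equation}
\partial_j(N_{ij}+t_{ij})=b\,\psi_i\left(2\sigma_2[\psi]-\nabla^2\Phi\right),
\end{equation}
which vanishes at the order we keep. This confirms that Eq.~(\ref{Tweak}) conserves momentum.

Surround body $A$ by a sphere of radius $\varrho$ that moves with its velocity $\bm v_A$. Take $\varrho$ much larger than the body and much smaller than the separation. The momentum $\bm\Pi_A$ inside the sphere obeys
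\begin{equation}
\dot\Pi_A^i=-\oint\left(T^{ij}+t_{ij}-T^{0i}v_A^j\right)dS_j .
\end{equation}
The transport theorem for a closed moving surface gives
\begin{equation}
\frac{d}{dt}\oint W_{ij}\,dS_j=\oint\left(\dot W_{ij}+v_A^j\,\partial_kW_{ik}\right)dS_j .
\end{equation}
Combining these two equations with Eq.~(\ref{split}), we find
\begin{equation}
\frac{d}{dt}\left[\Pi_A^i+b\oint W_{ij}\,dS_j\right]=-\oint(N_{ij}+t_{ij})\,dS_j .
\label{balance}
\end{equation}

Both sides are independent of $\varrho$, so we may evaluate the bracket close to the body. There $W_{ij}=O(m_A/\varrho)$, and the surface term is $O(\kappa m_A\varrho)$. The difference $\bm\Pi_A-m_A\bm v_A$ comes from the dark energy inside the sphere and from the first moment of the mass flux through it. It is also $O(\kappa m_A\varrho)$. A correction to the momentum would matter only if it were of order $\kappa m_AR$, so both terms drop out as $\varrho/R\to0$. Therefore
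\begin{equation}
\frac{d}{dt}(m_A\bm v_A)=\bm F_A,\qquad F_A^i=-\oint(N_{ij}+t_{ij})\,dS_j .
\label{eom}
\end{equation}
Terms independent of $\kappa$ beyond Newtonian order are those of vacuum general relativity, and we will restore gravitational radiation below.

As a check, take one hole at rest in a uniform stream of velocity $\bm v_0$, so that $\psi=\sqrt{8mr}-\bm v_0\cdot\bm x$. Then $U=\beta\,\bm v_0\cdot\hat{\bm x}$ to first order in $\bm v_0$, and the angular average of $N_{ij}\hat x^j$ is $-3b\beta^2v_0^i/2r$. This gives $\bm F=12\pi bm\,\bm v_0=\dot m\,\bm v_0$, as Galilean invariance requires.

The force in Eq.~(\ref{eom}) is built from $\psi$ and $\Phi$ at one instant. By the result of Sec.~IIB, it points along $\bm d=\bm z_1-\bm z_2$ and is independent of the velocities. Its part of order $\kappa^0$ is Newton's force. Subtracting the two accelerations gives
\begin{equation}
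\ddot{\bm d}=-\left[\frac{M}{d^2}+\kappa\mathcal F(d)\right]\hat{\bm d}-\frac{\dot\mu}{\mu}\,\dot{\bm d}-(\kappa_1-\kappa_2)\,\bm v_{\rm cm}.
\label{rel}
\end{equation}
Here $\dot\mu/\mu=(\kappa_1m_2+\kappa_2m_1)/M$, and $\bm v_{\rm cm}$ is the velocity of the center of mass relative to the distant flow. The function $\mathcal F=O(v)$ contains all the nonlinearity of the two-body field. It makes the periastron precess, but we do not need its form.

The Keplerian energy $\mathcal E=|\dot{\bm d}|^2/2-M/d=-M/2R$ obeys
\begin{equation}
\dot{\mathcal E}=-\frac{\dot M}{d}-\frac{\dot\mu}{\mu}|\dot{\bm d}|^2-\kappa\mathcal F\dot d-(\kappa_1-\kappa_2)\,\bm v_{\rm cm}\cdot\dot{\bm d}.
\end{equation}
The last two terms average to zero over an orbit. With $\langle1/d\rangle=1/R$, $\langle|\dot{\bm d}|^2\rangle=M/R$ and Kepler's third law, we obtain
\begin{equation}
\frac{\dot R}{R}=-2\frac{\dot\mu}{\mu}-\frac{\dot M}{M},\qquad
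\frac{\dot P}{P}=-3\frac{\dot\mu}{\mu}-2\frac{\dot M}{M}.
\label{secular}
\end{equation}

For two black holes $\kappa_1=\kappa_2=\kappa$. The last term of Eq.~(\ref{rel}) is then absent, and the orbital angular momentum $\mu\,\bm d\times\dot{\bm d}$ is conserved. Its square is $\mu^2MR(1-e^2)$, while Eq.~(\ref{secular}) conserves $\mu^2MR$. Hence
\begin{equation}
\frac{\dot R}{R}=-3\kappa,\qquad \frac{\dot P}{P}=-5\kappa,\qquad \dot e=0,
\label{main}
\end{equation}
which is Eq.~(\ref{intro}). For a black hole with a stellar companion of mass $m_\star$, Eq.~(\ref{secular}) gives instead
\begin{equation}
\frac{\dot P}{P}=\frac32\alpha_BH\left(2+\frac{m_\star}{M}\right).
\label{psr}
\end{equation}

Equations~(\ref{main}) and (\ref{psr}) are our main results. They hold for any mass ratio and eccentricity, with relative corrections of order $v^{3/2}$, $\epsilon$ and $\chi^4$. Scalar radiation is among those corrections, so it is smaller than the drift due to accretion. A host galaxy adds a smooth field to $\psi$. Its gradient only changes $\bm v_{\rm cm}$, and its second derivatives are negligible when $\omega$ is much larger than the local galactic frequency.

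We now include gravitational radiation \cite{peters}. Both masses grow by the factor $\Gamma(t)=\exp\int_0^t\kappa\,dt'$. For a circular orbit, the equation that replaces the orbital equation of Ref.~\cite{MK} is
\begin{equation}
R^3\frac{dR}{dt}=-\frac{64}{5}\mu_0M_0^2\,\Gamma^3+\frac92\alpha_BH\,R^4 ,
\label{ode}
\end{equation}
where a subscript $0$ marks an initial value. It says that $d(\Gamma^3R)^4/dt=-\frac{256}{5}\mu_0M_0^2\,\Gamma^{15}$, and so
\begin{equation}
R(t)=\frac{R_0}{\Gamma^3}\left[1-\frac1{t_{\rm gw}}\int_0^t\Gamma^{15}dt'\right]^{1/4}.
\label{sol}
\end{equation}
Here $t_{\rm gw}=5R_0^4/(256\mu_0M_0^2)$ is the merger time in vacuum. This has the form used for cosmologically coupled holes \cite{croker,ghodla}, whose masses are taken to grow as the $k$th power of the scale factor. Reference~\cite{ghodla} notes that the conservation of angular momentum is uncertain in that setting. Here it has been derived, for ordinary black holes, together with the value $k=-\frac32\alpha_B$.

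To compare the effects, take $H=2.2\times10^{-18}\,{\rm s}^{-1}$ and the example of Sec.~II, with $\alpha_B=-0.01$. Then $\kappa=3.3\times10^{-20}\,{\rm s}^{-1}=1.0\times10^{-12}\,{\rm yr}^{-1}$. The ratio of the rate (\ref{mdot}) to the rate (\ref{fluid}) is
\begin{equation}
\frac{|\alpha_B|}{4(1+w)\Omega_{\rm de}Hm}\simeq3\times10^{13}\,\frac{10^8M_\odot}{m}.
\end{equation}
The two terms of Eq.~(\ref{ode}) are equal at $R_*=(64\mu M^2/15\kappa)^{1/4}$. For equal masses $m$,
\begin{equation}
R_*\simeq0.13\,{\rm pc}\left(\frac{m}{10^8M_\odot}\right)^{3/4}\left(\frac{0.01}{|\alpha_B|}\right)^{1/4}.
\end{equation}
The corresponding separation for a perfect fluid is about $300$ pc \cite{EM}. For constant $\kappa$, Eq.~(\ref{sol}) gives the merger time $\ln(1+15\kappa t_{\rm gw})/15\kappa$. A binary with $t_{\rm gw}=1/H$ thus merges ten percent sooner.

We illustrate with the two systems of Ref.~\cite{MK} and one of a different kind.

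i) \emph{Galaxy 0402+379.} We use the parameters of Ref.~\cite{EM}, $R=7.3$ pc and $M=1.5\times10^8M_\odot$, for which $\epsilon\sim10^{-4}$. Equation~(\ref{main}) gives $\dot R\simeq-2\times10^{-2}$ m/s. Gravitational radiation gives about $10^{-9}$ m/s, and perfect fluid accretion about $10^{-16}$ m/s \cite{EM}. Braiding dominates both, and shrinks the orbit by $4$--$5$ percent in a Hubble time. It does not cause the prompt merger suggested in Ref.~\cite{MK}, and in a real nucleus stars and gas will compete with it.

ii) \emph{OJ287.} Here braiding gives $\dot P/P\simeq-5\times10^{-12}\,{\rm yr}^{-1}$. This is negligible in a system that merges through gravitational radiation in about $10^4$ yr. Binaries in the LIGO and LISA bands also lie far inside $R_*$.

iii) \emph{A pulsar orbiting a black hole.} Equation~(\ref{psr}) gives $\dot P/P\simeq-2\times10^{-12}\,{\rm yr}^{-1}$ for $m_\star\ll M$. Timing of the pulsar--white dwarf binary J1713+0747 limits the variation of Newton's constant at the level of $10^{-12}\,{\rm yr}^{-1}$ \cite{zhu}. This amounts to measuring an anomalous $\dot P/P$ to about $2\times10^{-12}\,{\rm yr}^{-1}$. A pulsar--black hole binary timed equally well would therefore be sensitive to $|\alpha_B|\sim10^{-2}$. Such timing has been proposed as a test of cosmological coupling \cite{crokerpsr}, and Eq.~(\ref{psr}) makes it a test of braiding.

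A binary thus measures $\alpha_B$ rather than $w$. It still constrains $w$, because $\lambda>0$ in Eq.~(\ref{lambda}) means
\begin{equation}
1+w>\frac{\dot\kappa+H\kappa+\kappa^2/3}{12\pi\rho}.
\end{equation}
A measured history of $\kappa$ is therefore a lower bound on $w(z)$. The right side is negative if $\kappa$ falls fast enough. So a shrinking orbit does not imply $w>-1$, as it would for a perfect fluid.

Two limitations should be kept in mind. First, for $\alpha_B>0$ the flow (\ref{PG}) is a ghost. This sign includes the self-accelerating cubic Galileon, whose black holes are studied in Refs.~\cite{BEST,SN}, and we do not predict their growth. The two-body argument itself extends to this case, since $\psi\to-\psi$ restores Eq.~(\ref{hess}). Equation~(\ref{secular}) then applies to any steady rates $\kappa_A$ with $Q_A>0$.

Second, we have assumed that the classical action holds down to the sonic radius, and that the field in the wave zone remains stable. Strong gravitational waves can destabilize braided dark energy for $|\alpha_B|\gtrsim10^{-2}$ \cite{creminelli}, which is why we chose no larger value for the examples. The drift is linear in $\alpha_B$, and our expansion remains valid down to $|\alpha_B|\sim H/\omega$. Above that value, black hole binaries respond to dark energy at first order in the Hubble rate.

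\end{document}
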